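\documentclass[11pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\OPT}{{\sf OPT}}

\title{An Approximation Algorithm for the Metric Maximum Traveling Salesman Problem via Triangle-Free Cycle Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The metric maximum traveling salesman problem (Metric Max TSP) is a classical problem in the theory of approximation algorithms.
Its input is a finite metric space, and the task is to find a longest tour that visits every point once.
Hassin and Rubinstein reached the approximation ratio $7/8$ in 2002, and later work derandomized their algorithm without raising this constant.
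We give a deterministic $(9/10-\varepsilon)$-approximation algorithm for every fixed $\varepsilon>0$.
The algorithm starts from a triangle-free cycle cover, computed with the approximation scheme of Bosch-Calvo, Grandoni, Kobayashi, and Noguchi.
It combines this cover with a solution of the subtour relaxation, and rounds the combination to disjoint paths whose ends can be joined by long edges.
The same rounding gives a $(5/6-\varepsilon)$-approximation algorithm for the asymmetric version of the problem, for which the previous ratio was $35/44$.
\end{abstract}

\section{Introduction}

Many approximation algorithms for the traveling salesman problem first compute an optimal cycle cover and then merge its cycles into a tour.
Every merge has a cost, so the quality of the result is usually determined by the shortest cycles that the cover may contain.

This paper deals with the metric maximum traveling salesman problem (Metric Max TSP).
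An instance is a complete undirected graph on $n$ vertices with nonnegative edge weights satisfying the triangle inequality, and we look for a Hamiltonian cycle of maximum weight.
The problem is APX-hard already for weights in $\{1,2\}$, as follows from~\cite{PY}.
Kostochka and Serdyukov~\cite{KS} obtained the ratio $5/6$ in 1985.
In 2002, Hassin and Rubinstein~\cite{HR} gave a randomized algorithm with ratio $7/8-o(1)$.
Chen and Nagoya~\cite{CN} derandomized it, and Kowalik and Mucha~\cite{KMsym} removed the $o(1)$ term.
To the best of our knowledge, it has remained open whether any constant larger than $7/8$ can be achieved.

We answer this question affirmatively.

\begin{theorem}
\label{thm:main}
For every fixed $\varepsilon>0$, Metric Max TSP has a deterministic polynomial-time algorithm with approximation ratio $9/10-\varepsilon$.
\end{theorem}

Our method also applies to the directed version, Metric Max ATSP, in which the weights satisfy the triangle inequality but need not be symmetric.
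For this problem, the ratio $3/4$ of~\cite{KS} was raised to $10/13$~\cite{KLSS}, $27/35$~\cite{CN}, $31/40$~\cite{BRS}, and finally $35/44\approx 0.795$~\cite{KMasym}.

\begin{theorem}
\label{thm:asym}
For every fixed $\varepsilon>0$, Metric Max ATSP has a deterministic polynomial-time algorithm with approximation ratio $5/6-\varepsilon$.
\end{theorem}

The starting point of Theorem~\ref{thm:main} is an idea that Kobayashi and Noguchi~\cite{KN} used for the $2$-edge-connected spanning subgraph problem.
When triangles are the worst case of an algorithm, they can be excluded from the relaxation in advance by solving a triangle-free $2$-matching problem.
We need a weighted version of this step, which is supplied by the recent approximation scheme of Bosch-Calvo, Grandoni, Kobayashi, and Noguchi~\cite{BGKN} (see Theorem~\ref{thm:ptas}).
Finding applications of the weighted problem to approximation algorithms is proposed in~\cite{BGKN} as a direction for future work.

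Excluding triangles is not sufficient by itself, since the merging procedure of~\cite{KS} loses a $1/8$ fraction of the weight on cycles of length four.
We add two ingredients.
First, we show that $3/5$ of a triangle-free cycle cover plus $1/5$ of a solution of the subtour relaxation is a convex combination of systems of disjoint paths, all of which are represented by matchings of one auxiliary graph.
Second, we round this combination while nearly preserving a quadratic function that measures the distances between the ends of the paths.
The paths account for $4/5$ of the optimum, and joining their ends accounts for another $1/10$.

Several of our tools come from earlier work.
Joining the ends of paths at random is due to Hassin and Rubinstein~\cite{HR}.
Dudycz, Marcinkowski, Paluch, and Rybicki~\cite[Lemma 1]{DMPR} combine a cycle cover with a matching by deleting the outgoing edge of each matched vertex, and our auxiliary graph encodes this operation.
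Merging two matchings along short pieces of their alternating paths goes back to Arora, Frieze, and Kaplan~\cite{AFK}; see also~\cite{CVZ}.
For Theorem~\ref{thm:asym}, triangle-free cycle covers are replaced with the half-edge relaxation of Paluch, Elbassioni, and van Zuylen~\cite{PEZ}, which excludes cycles of length two.

\paragraph{Related Work}
Without the triangle inequality, the undirected problem has a $4/5$-approximation algorithm~\cite{DMPR}.
The directed problem has $2/3$-approximation algorithms~\cite{KLSS,PEZ}, and the ratio $7/10$ is given in~\cite{Pal}.
These ratios are smaller than the ones previously known for the corresponding metric problems.

Hartvigsen~\cite{Hart} showed how to find a triangle-free $2$-matching of maximum cardinality.
If cycles of length four are forbidden as well, the cardinality problem has an approximation scheme by Noguchi and Terao~\cite{NT}, while the weighted problem is NP-hard.
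We refer to~\cite{BGKN} for further results on $2$-matchings without short cycles.

\section{Preliminary}

We treat the undirected and the directed problem together for as long as possible.
Let $G=(V,E)$ be the complete graph or the complete digraph on $n\ge 4$ vertices.
In the directed case, edges, paths, and tours of $G$ are directed.
The weights are nonnegative rationals satisfying $w(u,v)\le w(u,s)+w(s,v)$ for all $u,v,s\in V$, where $w(v,v)=0$.
The maximum weight of a tour is denoted by $\OPT$.
We identify an edge set with its incidence vector.
For $z\in\mathbb{R}^E$ and $E'\subseteq E$, we write $w(z)=\sum_{e\in E}w(e)z(e)$ and $z(E')=\sum_{e\in E'}z(e)$.
All constants hidden in $O(\cdot)$ are absolute.

In an undirected graph, $\delta(S)$ is the set of edges with exactly one end in $S$, and $E[S]$ is the set of edges with both ends in $S$.
In a digraph, $\delta^+(v)$ and $\delta^-(v)$ are the sets of edges leaving and entering $v$.
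A \emph{$2$-matching} of an undirected graph is an edge set in which all degrees are at most two, and a \emph{cycle cover} is one in which all degrees equal two.
They are \emph{triangle-free} if they contain no cycle of length three.

A \emph{path system} is a spanning subgraph of $G$ whose components are paths, where a single vertex counts as a path.
Let $P\subseteq\mathbb{R}^E$ be the convex hull of the path systems.
Every path system extends to a tour, so $w(z)\le\OPT$ for all $z\in P$.
For $z\in\mathbb{R}^E$ and $v\in V$, define
\[
\begin{array}{ll}
t_v(z)=h_v(z)=1-\frac12 z(\delta(v)) & \text{in the undirected case,}\\[1mm]
t_v(z)=1-z(\delta^+(v)),\quad h_v(z)=1-z(\delta^-(v)) & \text{in the directed case.}
\end{array}
\]
These values lie in $[0,1]$ when $z\in P$. We also put
\[
k(z)=\sum_{v\in V}t_v(z)=n-z(E),\qquad
Q(z)=\sum_{u,v\in V}t_u(z)h_v(z)w(u,v),\qquad
W=\sum_{u,v\in V}w(u,v),
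\]
where the last two sums range over ordered pairs.
For a path system $F$, the value $k(F)$ is its number of paths.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item[(i)] It holds that $\frac12\OPT\le W/n\le\OPT$.
\item[(ii)] A multiset of edges in which every vertex is an end of at most $\Delta$ members has weight at most $2\Delta\cdot\OPT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing $w(u,v)\le w(u,s)+w(s,v)$ over all $s\in V$ and all edges $(u,v)$ of an optimal tour gives $n\cdot\OPT\le 2W$.
A uniformly random tour has expected weight $W/(n-1)$, which gives the other inequality in (i).
The multiset in (ii) can be split greedily into at most $2\Delta$ matchings, and each of them is a path system.
\end{proof}

\section{Tools from Previous Work}

This section collects the known results on which the algorithm is built.

\subsection{Triangle-Free Two-Matchings and the Matching Polytope}

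\begin{theorem}[\mbox{Bosch-Calvo, Grandoni, Kobayashi, and Noguchi~\cite[Theorem 1]{BGKN}}]
\label{thm:ptas}
Fix $\varepsilon>0$.
Given a simple undirected graph with nonnegative edge weights, one can find in deterministic polynomial time a triangle-free $2$-matching whose weight is at least $1-\varepsilon$ times the maximum weight of a triangle-free $2$-matching.
\end{theorem}

\begin{theorem}[\mbox{Edmonds~\cite{Edm}; see~\cite{GLS} for the algorithmic statements}]
\label{thm:edmonds}
For an undirected graph $H$, the convex hull of its matchings consists of the vectors $\xi\ge 0$ such that $\xi(\delta(v))\le 1$ for every vertex $v$ and $|T|-2\xi(E[T])\ge 1$ for every vertex set $T$ of odd size.
A rational point of this polytope can be written in polynomial time as a convex combination of at most $|E(H)|+1$ matchings.
A linear function can be maximized in polynomial time over the intersection of this polytope with explicitly given linear constraints.
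\end{theorem}

In the undirected case we also use the \emph{subtour relaxation}
\begin{equation}
\label{eq:subtour}
\max\bigl\{w(x) : x\ge 0,\ \ x(\delta(v))=2 \ \ (v\in V),\ \ x(\delta(S))\ge 2\ \ (\emptyset\ne S\subsetneq V)\bigr\}.
\end{equation}
It is solvable in polynomial time~\cite{GLS}, and its value is at least $\OPT$.

\subsection{Joining Paths into a Tour}

The next lemma is a version of the random patching step of~\cite{HR}.
We include a proof because we need it in our notation and in both cases.

\begin{lemma}
\label{lem:patch}
A path system $F$ can be extended in polynomial time to a tour of weight at least $w(F)+(Q(F)-\OPT)/k(F)$.
\end{lemma}

\begin{proof}
Let $k=k(F)$.
The terms of $Q(F)$ in which $u$ and $v$ lie on the same path sum to at most the weight of the matching that joins the last and the first vertex of each nontrivial path.
This weight is at most $\OPT$, which settles the case $k=1$.

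For $k\ge 2$, arrange the paths in a uniformly random cyclic order.
In the undirected case, also orient each path uniformly and independently.
Join the last vertex of each path to the first vertex of the next one.
A vertex $u$ is last on its path with probability $t_u(F)$, and a vertex $v$ is first on its path with probability $h_v(F)$.
A given path follows another given path with probability $1/(k-1)$.
Hence the added edges have expected weight at least $(Q(F)-\OPT)/k$.
The conditional expectation after fixing an initial segment of the order and its orientations is given by a sum of the same form.
We can therefore fix the paths one at a time without decreasing it.
\end{proof}

\section{Algorithm via Triangle-Free Cycle Cover}

We call $z\in P$ \emph{$\tau$-uniform} if $t_v(z)=h_v(z)=\tau$ for all $v\in V$.
Such a vector satisfies $Q(z)/k(z)=\tau W/n\ge\frac{\tau}{2}\OPT$.
Thus, if Lemma~\ref{lem:patch} could be applied to fractional vectors, a $\frac15$-uniform vector of weight $\frac45\OPT$ would give a tour of weight close to $\frac{9}{10}\OPT$.

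It is not enough to write $z$ as a convex combination of path systems and take the best one.
The function $Q$ is not linear, and within each of these path systems the ends may lie close together.
We instead use path systems that can be recombined with each other in small pieces.
Section~\ref{sec:round} shows that this property allows us to round $z$ with negligible loss.
Section~\ref{sec:cover} constructs a suitable vector from a triangle-free cycle cover, and Section~\ref{sec:proofmain} completes the proof of Theorem~\ref{thm:main}.

\subsection{Rounding with a Quadratic Potential}
\label{sec:round}

Fix a rational $\tau\in[\frac15,1]$, and let $\lambda=\lceil n^{1/4}\rceil$ and $L=\lambda^2$.
For $z\in\mathbb{R}^E$, define
\[
\Phi(z)=w(z)+\frac{Q(z)}{\tau n}-\lambda\,\frac{W}{n}\left(\frac{k(z)}{\tau n}-1\right)^2 .
\]
This is a polynomial of degree at most two in $z$.
Its last term keeps the number of paths close to $\tau n$.
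By Lemma~\ref{lem:basic}(i),
\begin{equation}
\label{eq:uniform}
\Phi(z)=w(z)+\frac{\tau W}{n}\ge w(z)+\frac{\tau}{2}\OPT\qquad\text{if $z$ is $\tau$-uniform.}
\end{equation}

\begin{lemma}
\label{lem:tour}
A path system $F$ can be extended in polynomial time to a tour of weight at least $\Phi(F)-O(1/\lambda)\cdot\OPT$.
\end{lemma}

\begin{proof}
Put $k=k(F)$, $\kappa=k/(\tau n)$, and $R=Q(F)/k$, so that $Q(F)/(\tau n)=\kappa R$.
The tour $T$ given by Lemma~\ref{lem:patch} satisfies $w(T)\ge w(F)+R-\OPT/k$.
Since $w(T)\le\OPT$, this implies $0\le R\le 2\OPT$.
We also have $1/k\le 2/(\tau n)+2|\kappa-1|$, as the first term suffices when $\kappa\ge\frac12$ and the second when $\kappa<\frac12$.
Using $W/n\ge\frac12\OPT$, we obtain
\begin{align*}
\Phi(F)-w(T)
&\le(\kappa-1)R+\frac{\OPT}{k}-\frac{\lambda}{2}(\kappa-1)^2\,\OPT\\
&\le\left(4|\kappa-1|-\frac{\lambda}{2}(\kappa-1)^2+\frac{2}{\tau n}\right)\OPT
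\le\left(\frac{8}{\lambda}+\frac{2}{\tau n}\right)\OPT . \qedhere
\end{align*}
\end{proof}

Let $\mathcal A$ be a family of objects of polynomial size, and suppose that each $A\in\mathcal A$ determines a vector $z(A)\in P$.
We call $\mathcal A$ \emph{mixable} if, from any $A,B\in\mathcal A$, we can construct $A_1,\dots,A_L\in\mathcal A$ and $B_1,\dots,B_L\in\mathcal A$ with the following properties.
\begin{enumerate}
\item[(M1)] For all $i$ we have $z(A_i)\le z(A)$, and $\sum_{i=1}^{L}\bigl(z(A)-z(A_i)\bigr)\le 5z(A)$. The same holds with $B$ in place of $A$.
\item[(M2)] For each $i$, we can write $z(B_i)-z(A_i)=D_1+\dots+D_s$ so that, for any given $J\subseteq\{1,\dots,s\}$, we can construct a member of $\mathcal A$ with vector $z(A_i)+\sum_{j\in J}D_j$.
\item[(M3)] In this decomposition, let $V_j$ be the set of ends of the edges in the support of $D_j$. Then $|V_j|\le 4L$ for all $j$, and every vertex belongs to at most eight of $V_1,\dots,V_s$.
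\end{enumerate}
All these constructions are required to take polynomial time.

\begin{proposition}
\label{prop:round}
Let $\mathcal A$ be mixable, and let $z^*$ be given as a convex combination of the vectors of $n^{O(1)}$ members of $\mathcal A$.
Then we can find in polynomial time a member $A^*\in\mathcal A$ with
\[
\Phi(z(A^*))\ge\Phi(z^*)-O\!\left(\frac{\log n}{\lambda}\right)\OPT .
\]
\end{proposition}

\begin{proof}
We maintain a convex combination of members of $\mathcal A$ and denote its vector by $z$.
We show that two members $A$ and $B$ with coefficients $\alpha,\beta>0$ can be replaced by one member with coefficient $\alpha+\beta$, so that $\Phi(z)$ decreases by at most $(\alpha+\beta)\cdot O(1/\lambda)\cdot\OPT$.
This suffices.
Indeed, pairing up the members and merging each pair loses $O(1/\lambda)\cdot\OPT$ in total, and one member remains after $O(\log n)$ such rounds.
A merge has two steps.

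\medskip\noindent
\emph{Step 1: cutting.}
Replacing $A$ and $B$ by $A_i$ and $B_i$ changes $z$ into $z-d_i\in P$, where
\[
d_i=\alpha\bigl(z(A)-z(A_i)\bigr)+\beta\bigl(z(B)-z(B_i)\bigr)\ge 0 .
\]
The values $t_v$ and $h_v$ are nonnegative and do not decrease, so $Q$ does not decrease.
The quantity $k/(\tau n)$ stays in $[0,1/\tau]$ and changes by $d_i(E)/(\tau n)$.
Therefore,
\[
\Phi(z)-\Phi(z-d_i)\le w(d_i)+\frac{2\lambda\, d_i(E)}{\tau^2 n}\OPT .
\]
By (M1), we have $\sum_i w(d_i)\le 5(\alpha+\beta)\OPT$ and $\sum_i d_i(E)\le 5(\alpha+\beta)n$.
Hence, for the best index $i$, the loss is at most $(\alpha+\beta)\cdot O(\lambda/L)\cdot\OPT$, and $\lambda/L=1/\lambda$.
Fix this index and put $\bar z=z-d_i$.

\medskip\noindent
\emph{Step 2: mixing.}
Take $D_1,\dots,D_s$ as in (M2).
Let $J$ contain each index independently with probability $\beta/(\alpha+\beta)$.
Replace $A_i$ and $B_i$ by the member with vector $z(A_i)+\sum_{j\in J}D_j$, with coefficient $\alpha+\beta$.
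The vector of the new combination is $\bar z+\sum_j\theta_jD_j$, where $\theta_j=\alpha$ if $j\in J$ and $\theta_j=-\beta$ otherwise.
The $\theta_j$ are independent, with mean $0$ and variance $\alpha\beta$.
If $q$ denotes the homogeneous quadratic part of $\Phi$, then
\begin{equation}
\label{eq:expect}
\mathbb{E}\Bigl[\Phi\Bigl(\bar z+\sum_j\theta_jD_j\Bigr)\Bigr]=\Phi(\bar z)+\alpha\beta\sum_j q(D_j).
\end{equation}
By (M2), each $D_j$ is a difference of two points of $P$.
So adding $D_j$ changes each $t_v$ and $h_v$ by at most $1$, and it changes them only for $v\in V_j$.
In particular, it changes $k$ by at most $|V_j|$. It follows that
\[
|q(D_j)|\le\frac{1}{\tau n}\sum_{u,v\in V_j}w(u,v)+\frac{\lambda|V_j|^2}{\tau^2n^2}\OPT .
\]
By (M3), every vertex occurs in $O(L)$ of the pairs counted in $\sum_j\sum_{u,v\in V_j}w(u,v)$.
Lemma~\ref{lem:basic}(ii) therefore bounds this sum by $O(L)\cdot\OPT$.
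Condition (M3) also gives $\sum_j|V_j|^2\le 32Ln$. Thus,
\[
\sum_j|q(D_j)|=O(\lambda L/n)\cdot\OPT=O(1/\lambda)\cdot\OPT ,
\]
where we used $\lambda^4=O(n)$.
Since $\alpha\beta\le\alpha+\beta$, the expected loss in this step is within the claimed bound.

Finally, \eqref{eq:expect} also gives the conditional expectation after some of the $\theta_j$ are fixed, by absorbing their terms into $\bar z$.
Hence we can choose $J$ deterministically, one index at a time, so that the loss is at most its expectation.
\end{proof}

\subsection{Uniform Vector from a Triangle-Free Cycle Cover}
\label{sec:cover}

In this subsection, $G$ is undirected.

\begin{lemma}
\label{lem:cover}
For fixed $\varepsilon>0$, we can find in polynomial time a triangle-free cycle cover $C$ with $w(C)\ge(1-\varepsilon)\OPT$.
\end{lemma}

\begin{proof}
Every tour is a triangle-free $2$-matching.
Hence Theorem~\ref{thm:ptas} gives a triangle-free $2$-matching of weight at least $(1-\varepsilon)\OPT$.
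If it has path components, including isolated vertices, concatenate them into one path.
If this path has at least four vertices, close it into a cycle.
Otherwise, there is a cycle component because $n\ge 4$, and we insert the path between two consecutive vertices of that cycle.
By the triangle inequality, the insertion does not decrease the weight.
\end{proof}

Fix such a cover $C$.
Orient each of its cycles, and let $\sigma(v)$ be the successor of a vertex $v$.
We construct an auxiliary graph $H$ from $G$ as follows.
For each cycle $Z$ of $C$, of length $\ell_Z$, add a set $Y_Z$ of $\ell_Z-1$ new vertices, and join every vertex of $Y_Z$ to every vertex of $Z$.
For a matching $N$ of $H$, define
\[
z(N)=(N\cap E)\cup\{v\sigma(v) : v\in V \text{ is matched to a new vertex in } N\}.
\]
The two sets in this union are disjoint, because a vertex matched to a new vertex is not covered by $N\cap E$.
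So $z(N)$ is a linear function of the incidence vector of $N$, and we extend it linearly to all $\xi\in\mathbb{R}^{E(H)}$.

\begin{lemma}
\label{lem:mixable}
For every matching $N$ of $H$, the set $z(N)$ is a path system.
Moreover, the family of all matchings of $H$ is mixable.
\end{lemma}

\begin{proof}
At most $\ell_Z-1$ vertices of a cycle $Z$ are matched to $Y_Z$.
Hence the edges $v\sigma(v)$ in the second set partition $V$ into oriented paths.
A vertex covered by $N\cap E$ is the last vertex of its oriented path.
Thus each component of $z(N)$ is either one of these paths, or two of them joined at their last vertices.
This proves the first claim.

Let $A$ and $B$ be matchings of $H$.
In each component of the symmetric difference $A\triangle B$, which is a path or a cycle, number the edges consecutively.
Obtain $A_i$ and $B_i$ by deleting the edges whose number is congruent to $i$ modulo $L$.
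Every edge is deleted for at most one index, which gives (M1).

Each component $K_j$ of $A_i\triangle B_i$ has fewer than $2L$ edges.
Switching $A_i$ along any set of these components gives a matching, so (M2) holds with $D_j=z(B_i\cap K_j)-z(A_i\cap K_j)$.
Every edge of $H$ corresponds to one edge of $G$, and hence $|V_j|\le 4L$.
For each $v\in V$, at most two edges of $A$ and two edges of $B$ correspond to edges incident to $v$.
Therefore $v$ belongs to at most four sets $V_j$, which gives (M3).
\end{proof}

The next lemma is the only place in the analysis that uses triangle-freeness.

\begin{lemma}
\label{lem:point}
Suppose that $C$ has at least two cycles, and let $x$ be feasible for~\eqref{eq:subtour}.
Define $\xi(e)=\frac15x(e)$ for $e\in E$, and $\xi(e)=\frac{3}{5(\ell_Z-1)}$ for each edge $e$ between $Z$ and $Y_Z$.
Then $\xi$ is a convex combination of matchings of $H$, and $z(\xi)=\frac35C+\frac15x$.
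\end{lemma}

\begin{proof}
The edges from a vertex $v\in V$ to new vertices have total value $3/5$, which gives the formula for $z(\xi)$.
We check the conditions of Theorem~\ref{thm:edmonds}.
The total value at a vertex of $V$ is $\frac25+\frac35=1$.
At a vertex of $Y_Z$, it is $\frac{3\ell_Z}{5(\ell_Z-1)}\le\frac45$.

Let $T$ be a vertex set of $H$ of odd size, and put $S=T\cap V$.
If $S=\emptyset$, then $T$ spans no edge and its constraint holds.
Assume that $S\ne\emptyset$.
For each cycle $Z$, let $a_Z=|T\cap V(Z)|$ and $b_Z=|T\cap Y_Z|$.
The degree constraints of~\eqref{eq:subtour} give $2x(E[S])=2|S|-x(\delta(S))$. Hence,
\begin{equation}
\label{eq:odd}
|T|-2\xi(E[T])=\frac15x(\delta(S))+\sum_Z g_Z,
\qquad\text{where}\quad
g_Z=\frac35a_Z+b_Z-\frac{6a_Zb_Z}{5(\ell_Z-1)} .
\end{equation}
If $a_Z=0$, then $g_Z=b_Z\ge 0$.
We claim that $g_Z\ge\frac35$ if $a_Z\ge 1$.
Since $g_Z$ is affine in $b_Z$, it suffices to consider $b_Z=0$ and $b_Z=\ell_Z-1$.
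In the first case, $g_Z=\frac35a_Z\ge\frac35$.
In the second case,
\[
g_Z=\ell_Z-1-\frac35a_Z\ge\frac25\ell_Z-1\ge\frac35 ,
\]
because $\ell_Z\ge 4$.

If $S\ne V$, then $x(\delta(S))\ge 2$ and $S$ meets some cycle, so \eqref{eq:odd} is at least $\frac25+\frac35=1$.
If $S=V$, then $S$ meets at least two cycles, so \eqref{eq:odd} is at least $\frac65$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proofmain}

Compute a triangle-free cycle cover $C$ by Lemma~\ref{lem:cover}.
If it is a single cycle, output it.
Otherwise, compute an optimal solution $x$ of~\eqref{eq:subtour}, and put $z^*=\frac35C+\frac15x$.
By Lemma~\ref{lem:point} and Theorem~\ref{thm:edmonds}, we can write $z^*$ as a convex combination of $O(n^2)$ vectors $z(N)$, where each $N$ is a matching of $H$.
Every vertex has degree $\frac65+\frac25=\frac85$ in $z^*$, so $z^*$ is $\frac15$-uniform.
With $\tau=\frac15$, inequality~\eqref{eq:uniform} gives
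\[
\Phi(z^*)\ge\frac35w(C)+\frac15w(x)+\frac1{10}\OPT\ge\left(\frac9{10}-\frac35\varepsilon\right)\OPT .
\]
By Lemma~\ref{lem:mixable}, we can apply Proposition~\ref{prop:round}, and it returns a matching $N^*$ such that $z(N^*)$ is a path system.
Lemma~\ref{lem:tour} extends this path system to a tour of weight at least
\[
\left(\frac9{10}-\frac35\varepsilon-O\!\left(\frac{\log n}{n^{1/4}}\right)\right)\OPT .
\]
This is at least $(\frac9{10}-\varepsilon)\OPT$ once $n$ exceeds a constant that depends only on $\varepsilon$.
Smaller instances are solved exactly by enumeration. \qed

\begin{remark}
If $C$ may contain triangles, the proof of Lemma~\ref{lem:point} works with $\frac12C+\frac14x$ in place of $\frac35C+\frac15x$.
The resulting constant is $\frac34+\frac18=\frac78$, which is that of Hassin and Rubinstein.
In our analysis, the step from $7/8$ to $9/10$ thus comes from the exclusion of triangles.
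\end{remark}

\section{Extension to Asymmetric Weights}

In this section, $G$ is directed.
The cycles to be excluded now have length two, and we use the half-edges of~\cite{PEZ} for this purpose.
An integral solution with half-edges need not give a uniform vector.
We therefore impose uniformity on a fractional solution, and then apply Proposition~\ref{prop:round} twice.

\subsection{Covers with Half-Edges}

Define an undirected graph $H'$ as follows.
For each $v\in V$, it has two vertices $v^+$ and $v^-$.
For each unordered pair $\{u,v\}$, it has two vertices $p_{uv}$ and $p_{vu}$ and the five edges
\[
p_{uv}p_{vu},\qquad u^+p_{uv},\qquad u^-p_{uv},\qquad v^+p_{vu},\qquad v^-p_{vu}.
\]
We call $u^+p_{uv}$ and $v^-p_{vu}$ the two \emph{halves} of the edge $(u,v)$ of $G$.
Let $\mathcal N$ be the family of matchings of $H'$ that cover all the vertices $p_{uv}$.
For $N\in\mathcal N$ and $e\in E$, let $z(N)(e)$ be $\frac13$ times the number of halves of $e$ in $N$.
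We again extend $z$ linearly.

A pair $\{u,v\}$ is \emph{active} in $N$ if $p_{uv}p_{vu}\notin N$.
An active pair uses exactly one of $u^+,u^-$ and exactly one of $v^+,v^-$.
Hence the active pairs form a simple undirected graph $X(N)$ on $V$ with maximum degree at most two.
The following lemma is essentially the path coloring of~\cite{PEZ}. We prove it in the form that we need.

\begin{lemma}
\label{lem:three}
Given $N\in\mathcal N$, we can find in polynomial time path systems $F_1,F_2,F_3$ with $z(N)=\frac13(F_1+F_2+F_3)$.
In particular, $z(N)\in P$.
\end{lemma}

\begin{proof}
We treat each nontrivial component of $X(N)$ separately, and fix a direction in which to traverse it.
Call a vertex $v$ \emph{positive} if it uses $v^+$ toward its successor or $v^-$ toward its predecessor, and \emph{negative} otherwise.
If $v$ has both a successor and a predecessor, the two conditions are equivalent.
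In the multiset $3z(N)$, an active pair contributes two forward edges if both ends are positive, and two backward edges if both ends are negative.
Otherwise, it contributes one edge in each direction.

Let $F_1$ contain the forward edge of every active pair with a positive end.
Let $F_2$ contain the backward edge of every active pair with a negative end.
Let $F_3$ contain the remaining edges, each of which joins two vertices of the same sign.
These sets are path systems, unless the component is a cycle that is entirely contained in $F_1$ or in $F_2$.
Reversing the traversal exchanges the signs, so we may assume that the cycle is contained in $F_1$.
Then no two consecutive vertices are negative, and we modify the sets as follows.
\begin{enumerate}
\item[(a)] Suppose that all vertices are positive.
The cycle has at least three edges, and each of them occurs twice.
Put each edge into two of the three sets, so that every set misses at least one edge.
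\item[(b)] Suppose that the signs alternate around the whole cycle.
Then the cycle has length at least four, and $F_3$ has no edge on it.
Move one edge of $F_1$ and one edge of $F_2$, with no common end, to $F_3$.
\item[(c)] In the remaining case, some vertex $v$ is negative and some two consecutive vertices are positive.
Then $F_2$ and $F_3$ are path systems.
The predecessor $u$ of $v$ is positive.
In $F_3$, the vertex $v$ is isolated and no edge leaves $u$.
Move $(u,v)$ from $F_1$ to $F_3$.
\end{enumerate}
In every case, the three resulting sets are path systems.
\end{proof}

\begin{lemma}
\label{lem:mixable2}
The family $\mathcal N$ is mixable.
Furthermore, let $X$ be an undirected graph on $V$ with maximum degree at most two, and let $\mathcal F_X$ be the family of path systems whose edges join only vertices adjacent in $X$.
Then $\mathcal F_X$ is mixable with $z(F)=F$.
\end{lemma}

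\begin{proof}
Let $A,B\in\mathcal N$, and number the edges in each component of $A\triangle B$ consecutively.
For an index $i$, consider the pairs $\{u,v\}$ such that one of their five edges has a number congruent to $i$ modulo $L$.
Obtain $A_i$ and $B_i$ by making all these pairs inactive, that is, by removing their halves and using $p_{uv}p_{vu}$.
Each pair is affected for at most five indices, which gives (M1).

The set $A_i\triangle B_i$ is a subset of $A\triangle B$ with no edge numbered $i$ modulo $L$, so its components have fewer than $2L$ edges.
Switching $A_i$ along any of them preserves the vertices covered by both $A_i$ and $B_i$, and hence gives a member of $\mathcal N$.
This proves (M2) and $|V_j|\le 4L$, where $D_j$ is the change caused by the $j$th component.
A vertex of $V$ lies in at most two active pairs of $A$ and at most two of $B$.
These pairs contribute at most eight halves in total, which gives (M3).

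For $A,B\in\mathcal F_X$, number the edges in each component of $X$ consecutively.
Let $X_i$ be obtained from $X$ by deleting the edges numbered $i$ modulo $L$, and let $A_i$ and $B_i$ be the restrictions of $A$ and $B$ to $X_i$.
The components of $X_i$ are vertex-disjoint and have at most $2L$ vertices.
On each of them we may follow either $A_i$ or $B_i$.
Thus (M1)--(M3) hold.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asym}}

Using Theorem~\ref{thm:edmonds}, maximize $w(z(\xi))$ over the vectors $\xi$ in the matching polytope of $H'$ that satisfy two additional conditions:
every vertex of $H'$ has total value exactly $1$, and the two halves of each $e\in E$ have the same value, which we denote by $x(e)$.
Every tour $T$ gives a feasible solution, in which we take both halves of each edge of $T$ and make all other pairs inactive.
Its objective value is $\frac23w(T)$.
Hence an optimal solution $\xi$ gives a vector $z^*=z(\xi)=\frac23x$ with $w(z^*)\ge\frac23\OPT$.

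Write $\xi$ as a convex combination of $O(n^2)$ matchings with positive coefficients.
They are perfect matchings, and so they belong to $\mathcal N$.
The conditions at $v^+$ and $v^-$ state that $x(\delta^+(v))=x(\delta^-(v))=1$.
Thus $z^*$ is $\frac13$-uniform, and \eqref{eq:uniform} with $\tau=\frac13$ gives
\[
\Phi(z^*)\ge\frac23\OPT+\frac16\OPT=\frac56\OPT .
\]

Apply Proposition~\ref{prop:round} to $\mathcal N$ to obtain a single matching $N^*\in\mathcal N$.
By Lemma~\ref{lem:three}, $z(N^*)$ is the average of three members of $\mathcal F_{X(N^*)}$.
Apply Proposition~\ref{prop:round} to this family to obtain a path system.
Both applications are justified by Lemma~\ref{lem:mixable2}.
Lemma~\ref{lem:tour} then gives a tour of weight at least $\bigl(\frac56-O(n^{-1/4}\log n)\bigr)\OPT$.
As before, instances whose size is bounded by a constant depending on $\varepsilon$ are solved by enumeration. \qed

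\section{Concluding Remarks}

We have raised the approximation ratio of Metric Max TSP from $7/8$ to $9/10-\varepsilon$, and that of Metric Max ATSP from $35/44$ to $5/6-\varepsilon$.
We do not claim that these constants are best possible.
The exponent in the running time of the first algorithm depends on $\varepsilon$ only through Theorem~\ref{thm:ptas}.
Both algorithms solve linear programs with exponentially many constraints, and combinatorial versions of them would be desirable.
The rounding in Section~\ref{sec:round} does not depend on how the uniform vector was found.
For any mixable family of path systems and any constant $\tau>0$, it turns a $\tau$-uniform combination of weight $(1-\tau)\OPT$ into a tour of weight $(1-\tau/2-o(1))\OPT$, with the hidden constants then depending on $\tau$.
A natural next step is therefore to construct such a combination with a smaller $\tau$ than the one provided by Lemma~\ref{lem:point}.

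\end{document}
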